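\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sT}{\mathsf T}
\newcommand{\sr}{\mathsf r}
\newcommand{\sa}{\mathsf a}
\newcommand{\cH}{\mathcal H}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}

\title{\bf Markovian triangulations with degree interactions\\ and their local limits in high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each vertex of degree $k$ in a triangulation the weight $\lambda q_k$, where $q$ is any sequence bounded away from $0$ and $\infty$. We prove that for every subcritical $\lambda$, exactly one random triangulation of the plane has the spatial Markov property associated with these weights. It follows that weighted triangulations of genus $g$ converge locally as $g\to\infty$, with exponential concentration of pattern frequencies. The interaction is not assumed to be small, and no exact enumeration of the model is used. The proof rests on moving an extra branch point through the triangulation.
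\end{abstract}

\section*{Introduction}

\paragraph{Local limits and the spatial Markov property.}
Uniform triangulations of the sphere converge locally to the UIPT \cite{AS}. When the genus is proportional to the size, they converge to Curien's Planar Stochastic Hyperbolic Triangulations (PSHT) \cite{Cur}. This was proved by Budzinski and Louf \cite{BL}, who later treated bipartite maps with prescribed face degrees \cite{BL2}. Lions has recently studied boundaries and distances in the uniform model \cite{Li1,Li2}. The limit is identified by classifying the infinite maps with a spatial Markov property. Budzinski \cite{B} strengthened the classification so that it applies to models which one cannot count, provided that they differ from the uniform model by a vanishing perturbation.

In all these works, the unexplored part of the map depends on the boundary of the explored part only through its length. The classification then reduces to a one-dimensional problem.

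\paragraph{Weighting the vertex degrees.}
We study an interaction of fixed, arbitrary strength for which this is false. Let $q=(q_k)_{k\ge1}$ satisfy $0<\inf q_k\le\sup q_k<\infty$. The weight of a rooted triangulation, with loops and multiple edges allowed, is
\[\wt(T)=\prod_{v}\lambda q_{\deg v}.\]
Let $Z(n,g)$ be the total weight of the triangulations of genus $g$ with $2n$ faces, and $Z_g=\sum_nZ(n,g)$. Let $\lambda_c=\lambda_c(q)\in(0,\infty)$ be the radius of convergence of $Z_0$.

Since the degrees of both vertices and faces matter, this is a model of \emph{dually weighted} maps. Such models were introduced by Di Francesco and Itzykson \cite{DI} and by Kazakov, Staudacher and Wynter \cite{KSW} to describe random surfaces with a curvature energy; see also \cite{SW,KL}. These works solve particular planar cases at a physical level of rigour. The model counts covers of the sphere with three controlled ramification profiles. The KP and Toda recursions used in \cite{BL,BL2} reach only two.

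\paragraph{Characterizing Markovian triangulations.}
A \emph{pattern} $\ft$ is a finite rooted planar triangulation with one hole, whose boundary is simple. We write $\ft\subset T$ if $T$ is obtained by gluing into the hole a triangulation with a boundary, not necessarily simple. Let $\wt(\ft)$ be the product of the weights of the inner vertices. Let $\partial\ft$ be the cyclic list of the numbers of corners of triangles at the boundary vertices. A random one-ended planar triangulation $T$ with finite degrees is \emph{Markovian} for $(\lambda,q)$ if there is a function $C$ such that
\begin{equation}\label{markov}
\P(\ft\subset T)=\wt(\ft)\,C(\partial\ft)\qquad\text{for all patterns }\ft.
\end{equation}

\begin{thm}\label{main}
For every $q$ as above and every $0<\lambda<\lambda_c(q)$, there is exactly one Markovian triangulation, in distribution. We denote it by $\TT_{\lambda,q}$.
\end{thm}

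For $q\equiv1$ these are the subcritical PSHT. In general, the theorem says that no bounded degree interaction makes two subcritical phases coexist.

\paragraph{Applications to high genus.}
Let $T_g$ be a triangulation of genus $g$ chosen with probability $\wt(T)/Z_g$, and let $2n$ be its random number of faces. Let $\occ_\ft(T_g)$ be the number of its $6n$ rootings for which $\ft\subset T_g$.

\begin{thm}\label{conv}
Let $\lambda<\lambda_c(q)$. Then $Z_g<\infty$ for all $g$, and $T_g$ converges locally to $\TT_{\lambda,q}$ as $g\to\infty$. For every pattern $\ft$ and every $\eps>0$, the probability
\[\P\left(\left|\frac{\occ_\ft(T_g)}{6n}-\P(\ft\subset\TT_{\lambda,q})\right|>\eps\right)\]
is exponentially small in $g$.
\end{thm}

Let $\rho$ be the root vertex of $\TT_{\lambda,q}$, and define $\theta(\lambda)$ by $1-2\theta(\lambda)=6\,\E[1/\deg\rho]$.

\begin{corr}\label{fixed}
The function $\theta:(0,\lambda_c)\to(0,\frac12)$ is continuous and tends to $\frac12$ at $0$. If $g/n_g\to\theta(\lambda)$, then the triangulation of genus $g$ with $2n_g$ faces, chosen proportionally to $\prod_vq_{\deg v}$, converges locally to $\TT_{\lambda,q}$.
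\end{corr}

We do not treat $\lambda=\lambda_c$, and we do not prove that $\theta(\lambda)\to0$ as $\lambda\uparrow\lambda_c$. So the corollary covers an interval of ratios $g/n$ ending at $\frac12$, which we only conjecture to be all of $(0,\frac12)$.

\paragraph{Sketch of proof of the main theorem.}
The function $C$ solves linear peeling equations indexed by words. A triangulation is a cover of the sphere branched over three points, and an additional simple branch point can be moved around freely. Inserting one on the boundary, with suitable corrections, gives an operator which preserves the peeling equations up to source terms. We show that every extremal $C$ is an eigenvector of this operator, modulo a contribution of finite maps. Call the eigenvalue $m$.

Near a vertex, an edge or a face, the operator acts as a random walk on the degree. The three walks have a common spectral radius $b$. We prove $m\ge b$ by complex analysis, using the conformal radius as a function of the position of the branch point. Negativity of the mean curvature excludes $m=b$. When $m>b$, the eigenvalue determines $C$ and satisfies a scalar equation. A concavity argument shows that only one of its roots has negative mean curvature.

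Several ingredients have antecedents. The generating functions of the three walks occur in the saddle point analysis of \cite{KSW}. The motion of the branch point is an instance of the cut-and-join relations, and the corrections resemble the Makeenko--Migdal equations \cite{MM}. The bound $m\ge b$ is an infinite-volume form of the positivity of the cotangent class in a family of curves \cite{Ar}, and uses Yamaguchi's subharmonicity theorem \cite{Ya}. The scalar equation is of the kind that instanton calculations predict for matrix models \cite{MSW}. The tilting argument of Section~\ref{secld} comes from \cite{B}.

\tableofcontents

\section{Preliminaries}

We fix $q$ and $\lambda<\lambda_c$. The positive constants $K,c$ may change from line to line, and are locally uniform in $\lambda$. Subcriticality means that $Z(n,0)\le Ke^{-cn}$.

\subsection{Basic definitions}

\paragraph{Dessins.}
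A \emph{dessin} is a map whose vertices are properly coloured black and white. Its edges are called \emph{darts}. Equivalently, it is a transitive triple of permutations of the darts with $\sigma_1\sigma_2\sigma_3=1$. The cycles of $\sigma_1,\sigma_2,\sigma_3$ are the black vertices, the white vertices and the faces. We call them \emph{cells} of colours $1,2,3$, and the \emph{degree} of a cell is the length of the cycle. Infinite maps are always planar, one-ended and locally finite.

A triangulation becomes a dessin when a white vertex is placed on each edge. Accordingly, a cell of colour $i$ and degree $k\ge1$ has weight $t^i_k$, where
\[t^1_k=\lambda q_k,\qquad t^2_k=\mathbf 1_{k=2},\qquad t^3_k=\mathbf 1_{k=3}.\]
We set $t^i_0=0$. A \emph{marked} cell has weight $1$. Let $W^i_k$ be the total weight of the finite planar dessins, rooted at a dart, whose root cell of colour $i$ is marked and has degree $k$. We often omit $i$.

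A white vertex or a face of degree $k$ can be seen as a $k$-gon with black corners. To \emph{star} it is to fill it with $k$ triangles around a new vertex. Since $q$ is bounded above and below, this changes the weight of the black vertices by a factor between $K^{-k}$ and $K^k$.

\paragraph{Words and fillings.}
We consider words in two letters $A,M$. A word has a starting colour, black or white, and each $M$ switches the colour. A word with $2p\ge2$ letters $M$ reads cyclically as $A^{k_1}M\cdots A^{k_{2p}}M$, with \emph{blocks} $k_j\ge0$ of alternating colours.

A \emph{filling} of the word is a planar dessin with an unweighted external face with $2p$ sides, whose corners are matched with the blocks. In the degree of a vertex, the $j$-th external corner counts for $k_j$ and every other corner counts for $1$. Let $\tau(w)$ be the total weight of the finite fillings of $w$. We set $\tau(A^k)=t_k$, and $\tau(w)=0$ if the number of letters $M$ is odd. The empty word is denoted by $1$, so $\tau(1)=0$.

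A \emph{special word} is a word $wB_j$ ending with an extra symbol. Its fillings are those of $w$ in which the vertex at the last corner is marked and has degree $j$. Thus $AB_j$, $B_jA$ and $B_{j-1}$ are interchangeable. For $k\ge1$ we have
\[W^i_k=\tau(M^2B_k)\quad(i=1,2),\qquad W^3_k=\tau\big((MA)^{2k}\big).\]

A word containing $M$ is \emph{reduced} if its white blocks equal $1$ and its black blocks are positive. A white block with its two neighbouring letters $M$ is then called an \emph{edge}. The fillings of a reduced word are triangulations with a boundary. We identify $\partial\ft$ with a reduced word.

Put $V=A(MA)^5$ and $\xi=M-V$, and extend all functions of words linearly. Removing the first dart of a filling gives Tutte's equation
\begin{equation}\label{tutte}
\tau(\xi P)=\sum_{P=P_1MP_2}\tau(P_1)\tau(P_2).
\end{equation}

\paragraph{Folding.}
Let $P$ begin and end with $M$, and let $j\ge1$. Then
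\begin{equation}\label{fold}
\tau(M^2PB_j)=\sum_{d\ge1}t_d\,\tau(PB_{j+d})+\sum_{d\ge1}W_d\,\tau(PB_{j-d})+R.
\end{equation}
Here $R$ is a linear combination of products $\tau(P'B_{j'})\tau(P''B_{j''})$, where $P',P''$ have fewer letters $M$ than $P$. If $P=M^2$, then $R=0$.

To see this, glue together the two sides coded by the initial $M^2$. If their far ends are the same vertex, a sphere with a marked vertex of some degree $d$ splits off. This gives the second sum. Otherwise the marked vertex absorbs a vertex of some degree $d$. This is undone by cutting along a dart at position $j$ around the new vertex. There is exactly one such dart, unless the vertex has other external corners. The correction for each other corner depends only on its block and its position around the vertex. Cutting the filling at this corner produces the terms of $R$.

\subsection{The spatial Markov property}

Fix a Markovian triangulation $T$. We need to measure sets of infinite maps that are triangulations only outside a finite region, such as fillings and dessins with marked cells. A finite modification turns such a map into a triangulation. We define a measure $\nu$ by pulling back the law of $T$ through this modification and multiplying by the ratio of the weights.

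By \eqref{markov}, the result does not depend on the modification. Indeed, a large neighbourhood of the root with boundary word $w$ is seen with measure equal to its weight times $C(w)$. So $\nu$ is invariant under rerooting, and \emph{an injection that modifies a finite part of the map multiplies $\nu$ by the ratio of the weights}.

We extend $C$ to all words by letting $C(w)$ be the measure of the infinite fillings of $w$. It vanishes on words without $M$. We define $C^i_k$ like $W^i_k$, using infinite dessins. Then $t^i_kC^i_k$ is the probability that the root cell of colour $i$ in $T$ has degree $k$.

When an infinite map is cut in two, exactly one part is infinite. So $C$ satisfies the linearized forms of \eqref{tutte} and \eqref{fold}, in which one factor $\tau$ or $W$ of each product is replaced by $C$, in all possible ways.

A \emph{peeling step} examines an edge of a reduced word $w$. Either it reveals a triangle, or it glues the edge to another one and cuts off a finite \emph{pocket}. The probability of moving to $w'$ is $p(w,w')C(w')/C(w)$. Here a triangle contributes $1$ to $p(w,w')$, and a gluing contributes the value of $\tau$ on the word of the pocket.

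\begin{lem}\label{surgery}
\begin{enumerate}
\item[(i)] Let $w'$ be a reduced word obtained from $w$ by $r$ operations, each of which changes one block or inserts or deletes $M^2$. Then $\tau(w)\le K^r\tau(w')$ and $C(w)\le K^rC(w')$.
\item[(ii)] If the marked vertex has colour $i$, then $C(wB_j)\le K_w\max_{|j'-j|\le K_w}C^i_{j'}$.
\item[(iii)] We have $K^{-k}\le W^i_k\le K^k$ and $C^i_k\le K^k$. The dessins counted by $W^i_k$ have mean size at most $Kk$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), star the white vertices at the blocks different from $1$, and add $O(r)$ triangles along the boundary to obtain the required perimeter. This is injective and affects $O(r)$ black vertices. For (ii), star the external face and the unmarked white vertices on it.

The upper bounds in (iii) also follow by starring. For the lower bound, star the outside of a $k$-gon, and also its inside if $i=1$. Finally, fix $\lambda'\in(\lambda,\lambda_c)$. By Jensen's inequality, the mean number of black vertices is at most $K\log(W_k(\lambda')/W_k(\lambda))\le Kk$. Euler's formula bounds the size.
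\end{proof}

In particular $\tau$ and $C$ are finite, and $K^{-p}\le C(w)\le K^p$ for reduced words with $p$ edges.

By (i), a boundary vertex next to which we peel is swallowed within three steps with probability at least $c$. For a given boundary word, the size of a pocket has an exponential tail. Both bounds are uniform over Markovian laws. Hence \emph{the Markovian laws form a compact convex set}, and compactness persists when $\lambda$ varies in a compact subset of $(0,\lambda_c)$.

\begin{lem}\label{hyper}
We have $\E[1/\deg\rho]<\frac16$. The Riemann surface obtained from $T$ by gluing equilateral triangles is almost surely conformally equivalent to the disk.
\end{lem}

\begin{proof}
Starring the hole shows that the patterns with $n$ faces and perimeter at most $\eps n$ have total probability at most $K^{1+\eps n}e^{-cn}$. So for small $\eps$, almost surely only finitely many of them occur.

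After biasing by $1/\deg\rho$, the map $T$ is unimodular with finite mean degree. By the above, no ergodic component of its dual is invariantly amenable. The dichotomy theorem \cite[Theorem 1]{AHNR} says that an infinite ergodic unimodular planar map with finite mean degree has nonpositive mean curvature. It also says that zero curvature, invariant amenability and conformal parabolicity are equivalent. The sign of the curvature is preserved by duality, so the lemma follows.
\end{proof}

\subsection{Three random walks}

For $i=1,2,3$, let
\[H_i(x)=\sum_{d\in\Z}H_{i,d}\,x^d=\sum_{k\ge1}t^i_kx^k+\sum_{k\ge1}W^i_kx^{-k}.\]
Corollary~\ref{module} below, whose proof is purely algebraic, shows that $\Gamma_N=[x^0]H_i^N$ does not depend on $i$. By Cram\'er's theorem,
\[b:=\limsup_N\Gamma_N^{1/N}=\min_{x>0}H_i(x)\in(0,\infty),\]
where finiteness is clear for $i=2$.

For $h\ge b$, let $x_i=x_i(h)$ be the largest root of $H_i=h$. We have $x_1<1$, because $H_1(x)\to\infty$ as $x\uparrow1$. The \emph{walk at level $h$} has step law $\pi_d=H_{i,d}\,x_i^d/h$. It is irreducible and aperiodic. Its drift is nonnegative, so $\sum_kkW_kx_i^{-k}<\infty$. The drift is positive if $h>b$.

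Put $\Gamma(h)=\sum_N\Gamma_Nh^{-N-1}$. The three walks at level $h$ are transient exactly when $\Gamma(h)<\infty$. The Wiener--Hopf factorization \cite{Sp} reads
\[h-H_i(x)=G(h)^{-1}\Big(1-\sum_{k\ge1}\alpha^+_kx^k\Big)\Big(1-\sum_{k\ge1}\alpha^-_kx^{-k}\Big),\]
where $\alpha^\pm_k$ count paths up to their first strict ladder epoch. The function $G$ is determined by $-G'/G=\Gamma$ and $G(h)\sim1/h$, so it is common to the three colours. We define
\[\Phi(h)=x_1(h)\,x_2(h)\,x_3(h)\,G(h).\]
For a function $f$ on $\{1,2,\dots\}$, let $\sT_if(k)=\sum_{d>-k}H_{i,d}\,f(k+d)$.

\begin{lem}\label{walk}
Let $h>b$.
\begin{enumerate}
\item[(i)] Every solution of $\sT_if=hf$ that is nonnegative or $O(x_i^k)$ is a multiple of one positive function $\psi_i$. The sequence $\psi_i(k)x_i^{-k}$ has a positive limit, and $\psi_2(2)/\psi_2(1)=1/(Gx_2)$.
\item[(ii)] The quantity $(h-\sT_i)^{-1}(j,k)\,x_i^{k-j}$ is bounded. It is bounded away from $0$ for $j=1$, and tends to $0$ as $j\to\infty$.
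\item[(iii)] On $(b,\infty)$, the function $\log\Phi$ is a concave function of $\log G$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to a factor $h$, the quantity in (ii) is the Green function of the walk killed on leaving $\{1,2,\dots\}$. By the renewal theorem, this walk started at $1$ visits each $k$ with probability bounded below. With the positive drift, this gives (ii).

It also shows that a nonnegative harmonic function $f(k)x_i^{-k}$ is bounded. By the Hewitt--Savage law, a bounded harmonic function is a multiple of the survival probability. Decomposing the latter along descending ladder heights gives $\psi(2)/\psi(1)=x_i+\alpha^-_1$.

Comparing coefficients in the factorization gives
\[\alpha^+_k=Gt_k+\sum_j\alpha^+_{k+j}\alpha^-_j,\qquad\alpha^-_k=GW_k+\sum_j\alpha^-_{k+j}\alpha^+_j.\]
Moreover $\sum_k\alpha^+_kx_i^k=1$. For $i=2$, these relations give $Gx_2(x_2+\alpha_1^-)=1$, which completes (i).

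They also express each $\alpha^+_k$ as a power series in $G$ with nonnegative coefficients. This is an identity of nonnegative series in $1/h$, so it holds numerically. The set of pairs $(\log G,\log x)$ with $\sum\alpha^+_kx^k\le1$ is therefore convex. So each $\log x_i$ is concave in $\log G$.
\end{proof}

\section{Proof of the main theorem}

Existence is proved in Section~\ref{secconv}. By the Krein--Milman theorem, it suffices here to show that two extremal Markovian laws coincide.

\subsection{A symmetry of the peeling equations}

A \emph{solution with source} $u=(u^i_k)$ is a cyclically invariant function $S$ of words with the following properties. It vanishes when the number of letters $M$ is odd. It satisfies $S(A^k)=u^i_k$ for a block of colour $i\in\{1,2\}$. Finally,
\begin{equation}\label{lin}
S(\xi P)=\sum_{P=P_1MP_2}\big[\tau(P_1)S(P_2)+S(P_1)\tau(P_2)\big]+\tau(UP),\qquad U=\sum_{k\ge1}u^3_k\,A(MA)^{2k-1}.
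\end{equation}
Thus $C$ is a solution with source $0$. Another solution is $\partial_u\tau$, which counts finite fillings where one cell is weighted by $u$ instead of $t$.

In this subsection $S$ is either $C$, or $\partial_u\tau$ with $u_0=0$. So $S(1)=S(B_j)=0$. In the second case we work with formal series graded by the number of inner faces. The \emph{symbol} of $S$ is the triple
\[\hat S_i(x)=\sum_{k\ge1}u^i_kx^k+\sum_{k\ge1}S^i_kx^{-k},\]
where $S^i_k=S(M^2B_k)$ for $i=1,2$, and $S^3_k=S((MA)^{2k})$. The symbol $\partial_uH$ of $\partial_u\tau$ is called a \emph{potential}. Let $\cH$ be the operator that multiplies the $i$-th series by $H_i$ and then deletes the constant term. This constant term $[x^0]H_i\hat S_i$ counts rooted dessins, so it does not depend on $i$.

Define $L_S(w)=S(M^2w)+X(w)+Y(w)$, where $Y=Y^A-Y^M$ and
\begin{align*}
X(w)&=\sum_{w=pAp'Mp''}\big[\tau(pAMp'')S(p')-\tau(pp'')S(MAp')\big],\\
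Y^A(w)&=\sum_{w=pAp'}\tau(pA)S(p'),\qquad Y^M(w)=\sum_{w=pMp'}\tau(p)S(Mp').
\end{align*}

\begin{prop}\label{symmetry}
The function $L_S$ is a solution with source $u'^{\,i}_k=[x^k]H_i\hat S_i$, including $k=0$ for $i=1,2$. On special words, it satisfies \eqref{lin}, and $L_S(AwB_j)=L_S(wAB_j)=L_S(wB_{j-1})$.
\end{prop}

\begin{proof}
\emph{Moving a letter $M$.} The term $S(M^2\cdot)$ takes the same value on $Mw$ and $wM$. From the definitions,
\begin{align*}
X(Mw)-X(wM)&=\sum_{w=pAp'}\big[\tau(p)S(Ap'M)-\tau(pAM)S(p')\big],\\
Y(Mw)-Y(wM)&=\sum_{w=pAp'}\big[\tau(pAM)S(p')-\tau(pA)S(p'M)\big]\\
&\quad+\sum_{w=pMp'}\big[\tau(p)S(Mp'M)-\tau(pM)S(p'M)\big].
\end{align*}
The total is the sum of $\tau(p)S(zp'M)-\tau(pz)S(p'M)$ over all decompositions $w=pzp'$ with $z$ a letter. It telescopes to $0$.

\emph{Moving a letter $A$.} Since $VMA=AMV$, we have $M^2A-AM^2=\xi MA-AM\xi$. Apply \eqref{lin} to both terms. The sources cancel because $UMA=AMU$, and $S(M^2Aw)-S(M^2wA)$ equals
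\[\sum_{w=pMp'}\big[\tau(MAp)S(p')+S(MAp)\tau(p')-\tau(p)S(p'AM)-S(p)\tau(p'AM)\big].\]
The second and fourth terms are cancelled by $X(Aw)-X(wA)$. Adding $Y(Aw)-Y(wA)$ leaves
\[\tau(A)S(w)+\sum_{w=pzp'}\big[\tau(Apz)S(p')-\tau(Ap)S(zp')\big]=0.\]
If $w$ ends with $B_j$, the term $z=B_j$ is absent, but it is zero anyway. Absorbing a neighbouring $A$ into $B_j$ also removes only zero terms.

\emph{The equation.} In what follows, sums without an index run over $P=P_1MP_2$, and $P$ may be special. We claim that
\begin{align*}
S(M^2\xi P)&=\sum\big[\tau(P_1)S(M^2P_2)+S(P_1)\tau(M^2P_2)\big]+\tau(M^2UP),\\
Y(\xi P)&=\sum\tau(P_1)Y(P_2),\\
X(\xi P)&=\sum\big[(X+Y^A)(P_1)\tau(P_2)+\tau(P_1)X(P_2)\big]\\
&\quad+\sum\big[S(MVP_1)\tau(P_2)-S(P_1)\tau(VMP_2)\big]+\sum_{j=0}^5S\big((MA)^j\big)\tau\big(A(MA)^{5-j}P\big).
\end{align*}
The first identity is \eqref{lin}. In the second, the cuts inside $\xi$ cancel in pairs, and \eqref{tutte} applies to the others.

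In the third, the terms whose distinguished $A$ lies in $V$ telescope to the last line. In the other terms $\xi$ lies in the factor $\tau$, and we apply \eqref{tutte}. Splitting $\tau(\xi pAMp'')$ at the displayed $M$ gives the term $Y^A$. All other splittings give the terms $X$.

Now write $MV=M^2-M\xi$ and $VM=M^2-\xi M$. By \eqref{tutte} and \eqref{lin},
\[\sum\big[S(P_1)\tau(\xi MP_2)-S(\xi P_1M)\tau(P_2)\big]=-\sum\big[Y^M(P_1)+\tau(MUP_1)\big]\tau(P_2).\]
Therefore $L_S(\xi P)-\sum[\tau(P_1)L_S(P_2)+L_S(P_1)\tau(P_2)]$ equals
\[\tau(M^2UP)-\sum\tau(MUP_1)\tau(P_2)+\sum_{j=0}^5S\big((MA)^j\big)\tau\big(A(MA)^{5-j}P\big).\]
By \eqref{tutte} for $\xi MUP$, the first two terms add up to $\tau(VMUP)+\sum_{MU=pMp'}\tau(p)\tau(p'P)$. So the whole expression is $\tau(U'P)$, with $u'^{\,3}_k=[x^k]H_3\hat S_3$.

Finally, for $i=1,2$,
\[L_S(A^k)=\sum_{j\ge1}(t_{k+j}S_j+u_{k+j}W_j)+\sum_{j<k}t_ju_{k-j}=[x^k]H_i\hat S_i.\qedhere\]
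\end{proof}

We need three more values of $L_S$. For $k\ge1$ and $i=1,2$,
\begin{equation}\label{values}
\begin{gathered}
L_S(B_k)=S^i_k,\qquad L_S(M^2B_k)=[x^{-k}]H_i\hat S_i+\sum_{d<k}S^i_dW^i_{k-d},\\
L_S\big((MA)^{2k}\big)=[x^{-k}]H_3\hat S_3.
\end{gathered}
\end{equation}
In the first two cases $X=Y=0$, and the second formula follows from \eqref{fold}. In the third case $Y=0$, and $X$ telescopes to $-\sum_{d<k}S_dW_{k-d}$. We then apply \eqref{lin} at the middle letter of $M^3$ in $M^2(MA)^{2k}$.

Define $\Pi_S=\partial_{u'}\tau$ on ordinary words, and
\[\Pi_S(wB_j)=\partial_{u'}\tau(wB_j)+\sum_dS^i_d\,\tau(wB_{j-d}).\]
Then $L_S-\Pi_S$ solves \eqref{lin} with $U=0$, and vanishes on words without $M$.

\begin{corr}\label{module}
The operator $\cH$ maps potentials to potentials. The triple $H^\circ=(H_1-xH_1',H_2,H_3)$ is a potential. The number $[x^0]H_i^N$ does not depend on $i$.
\end{corr}

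\begin{proof}
For $S=\partial_u\tau$, induction on the number of faces and on the length of the word gives $L_S=\Pi_S$. By \eqref{values}, this implies $\cH\partial_uH=\partial_{u'}H$. The entries $u'_0$ play no role in this identity.

Take $u^i_k=t^i_k-\mathbf 1_{i=1}kt^1_k$. A planar dessin has two more cells than darts, so $\partial_uW^i_k=(1+k\mathbf 1_{i=1})W^i_k$. Hence $\partial_uH=H^\circ$.

It follows that $[x^0]H_i\,\cH^NH^\circ_i$ does not depend on $i$. The term $xH_1'$ contributes nothing to it, because $H_1^jxH_1'$ has no constant term. So the three walks have the same first-return weights.
\end{proof}

\subsection{An extremal Markovian triangulation is an eigenvector}

From now on $C$ comes from an extremal law. The source of $L_C$ is $v^i_k=\sum_jt^i_{k+j}C^i_j$. It is bounded for $i=1$, and vanishes for $k\ge i$ if $i=2,3$. Starring the cell weighted by $v$ shows that $\partial_v\tau$ is finite. With Lemma~\ref{surgery}(iii), it also gives
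\begin{equation}\label{potbound}
\partial_vW^i_k\le K\sum_{|k'-k|\le K}k'\,W^i_{k'}.
\end{equation}

\begin{prop}\label{eigen}
There is a real number $m$ such that $L_C=mC+\Pi_C$ on ordinary and special words. In particular,
\begin{equation}\label{eigsymbol}
\cH\hat C=m\hat C+\partial_vH.
\end{equation}
\end{prop}

\begin{proof}
Put $F=L_C-\Pi_C$. The main point is to prove $|F|\le KC$.

\emph{Reduction to reduced words.} The function $F$ vanishes on words with a white block of size at least $3$. Indeed, once this block is rotated to the end of the word, every term in the definition is zero.

If a word has a zero block or a white block of size $2$, apply \eqref{lin} next to that block. Each nonzero term has fewer zero blocks, or has no more zero blocks and fewer letters $M$. So $F$ and $C$ are given by the same nonnegative combinations of their values on reduced words. The same reduction shows that $F(w)=\sum_{w'}p(w,w')F(w')$ for every peeling step.

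\emph{A bound on $L_C$.} Let $w$ be reduced, with $|w|$ letters. Choose a uniform letter and peel the first edge ending at or after it. Let $s(w)$ be the expected number of letters in the word of the pocket, counted as $0$ if a triangle is revealed. We claim that
\begin{equation}\label{Lbound}
|L_C(w)|\le K\,C(w)\big(1+s(w)\big)+K|w|\,\tau(w).
\end{equation}

By cyclic invariance, we may average the definition of $L_C(w)$ over the $|w|$ starting points. Lemma~\ref{surgery}(i) bounds the first term by $KC(w)$. Each term of $X$ or $Y$ has the form $\pm\tau(w_1)C(w_2)$. Up to a bounded number of letters, $w_1$ and $w_2$ are complementary arcs of $w$, and the starting point is not inside $w_2$. There are $O(|w|)$ terms in which $w_2$ has fewer than three complete edges, and each is at most $K\tau(w)$.

In the other terms, let $e,e'$ be the first and last complete edges of $w_2$. Consider the gluing of $e$ to $e'$ that leaves the part between them infinite. Let $P(e,e')$ be its probability when $e$ is peeled, and let $\ell(e,e')$ be the length of the word of its pocket. By Lemma~\ref{surgery}(i),
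\[\tau(w_1)C(w_2)\le KC(w)P(e,e').\]
Let $k_e$ be the black block preceding $e$. For each starting point, $O(k_e)$ terms give the pair $(e,e')$. Only $O(\ell(e,e'))$ starting points give it at all. So these terms contribute on average at most
\[KC(w)\sum_{e,e'}\frac{k_e}{|w|}\,P(e,e')\,\ell(e,e')\le KC(w)s(w).\]
This proves \eqref{Lbound}.

\emph{Averaging in time.} Run this peeling from $w_0=w$. Then $F(w_n)/C(w_n)$ is a martingale. A step creates at most six letters, so $\sum_{n<N}\E[s(w_n)]\le|w|+6N$.

Next, $C(w)\,\E[(\Pi_C(w_n)+|w_n|\tau(w_n))/C(w_n)]$ counts finite fillings of $w$ with a part still unexplored after $n$ steps. It is bounded by the total weight of the fillings of size at least $n$, each counted with a factor polynomial in its size. This tends to $0$ by subcriticality. Averaging over $n<N$ and letting $N\to\infty$ gives $|F(w)|\le KC(w)$, with $K$ independent of $w$.

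\emph{Extremality.} The ratio $F/C$ is now a bounded martingale along every peeling exploration. Let $f(T)$ be its limit along a fixed exploration that exhausts $T$. Run that exploration until it covers a given pattern $\ft$. The resulting region can also be explored starting from $\ft$. So optional stopping gives
\[\E[f(T)\mid\ft\subset T]=F(\partial\ft)/C(\partial\ft).\]
The laws with densities proportional to $2K\pm f$ are therefore Markovian. By extremality, $f$ is a constant $m$.

The peeling from any reduced word eventually reaches the boundary word of a pattern. Hence $F=mC$ on all reduced words, and so on all ordinary words. For special words, apply \eqref{lin} at the first $M$, and use induction on $j$ and on the length. Finally, \eqref{eigsymbol} follows from \eqref{values}.
\end{proof}

\subsection{A lower bound on the eigenvalue}

\begin{prop}\label{lower}
We have $m\ge b$.
\end{prop}

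\begin{proof}
Let $p_1=1$, $p_2=0$ and $p_3=-1$. A dessin defines a cover $f:\Sigma\to\hat{\mathbb C}$ branched over these points. Its cells of colour $j$ are the preimages of $p_j$, and its graph is the preimage of an arc from $p_1$ to $p_2$. For a triangulation, this gives the equilateral conformal structure.

Fix $k\ge1$. For $y\notin\{p_1,p_2,p_3\}$, consider the infinite covers with one further ramification point $z$, which is simple and lies over $y$. We require a marked white vertex $a$ of degree $k$, carrying the root dart. Each of these covers is coded by inserting a transposition in the relation $\sigma_1\sigma_2\sigma_3=1$. They carry the measure $\nu$. Moving $y$ along a path modifies a finite part of the cover, so it preserves $\nu$.

By Lemma~\ref{hyper}, almost every $\Sigma$ is conformally a disk, since the type does not depend on a compact part. Let $\sr$ be minus the logarithm of its conformal radius at $a$, in the coordinate $f^{1/k}$. Put $\sr_R=\max(\sr,-R)$. We will compute the total flux of $\sr$ around $p_1,p_2,p_3$.

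\emph{Step 1: $\sr$ is subharmonic in $y$.} This is Yamaguchi's theorem \cite{Ya}, and we recall a proof. Move $y_0$ to $y$ by the map $x\mapsto x+(y-y_0)\phi(x)$, where $\phi$ is a bump function equal to $1$ near $y_0$. Apply this deformation only near $z$. We get a Beltrami coefficient on $\Sigma_{y_0}\simeq\mathbb D$ that is holomorphic in $y$ and vanishes near $a=0$. Extend it by zero.

By \cite{AB}, the solution $F_y$ normalized by $F_y(0)=0$, $F_y'(0)=1$ and $F_y(\infty)=\infty$ is holomorphic in $y$. Up to a constant, $\sr$ is the logarithm of the transfinite diameter of $1/F_y(\hat{\mathbb C}\setminus\mathbb D)$. This is a decreasing limit of continuous suprema of harmonic functions of $y$.

\emph{Step 2: $\int|\nabla_y\sr_R|\,d\nu$ is locally bounded.} Let $y$ vary in a small disk, and choose the arc from $p_1$ to $p_2$ to avoid this disk. The face containing $z$ is either a disk of degree $6$, or an annulus with boundaries of degrees $1$ and $2$. Replace it by a fixed triangulation $U$ of the same surface. This gives a dessin $\Sigma'$ counted by $C^2_k$, with comparable weight. Let $\sr'$ be the value of $\sr$ for $\Sigma'$.

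The surface $\Sigma_y$ is $\Sigma'$ with its conformal structure changed on $U$. We can leave the structure unchanged near the white vertices, and we remove a fixed neighbourhood of them from $U$. The new Dirichlet form is given by a uniformly elliptic matrix $\Lambda_y$, which is Lipschitz in $y$. For the Green functions with pole at $a$, Green's identity gives
\[2\pi|\sr(y)-\sr(y')|=\Big|\int_U\nabla g_y\cdot(\Lambda_y-\Lambda_{y'})\nabla g_{y'}\Big|.\]
The same formula compares $\Sigma_y$ with $\Sigma'$, whose Green function we call $g'$. Testing the equations against $g_y-g'$ shows that $g_y$ and $g'$ have comparable energies on $U$. Hence
\[|\nabla_y\sr|\le K\int_U|\nabla g'|^2.\]

Outside a fixed neighbourhood of $a$, the energy of $g'$ is at most $K(1+|\sr'|)$, and the analogous bound holds for $g_y$. In particular $|\sr'|\le K(1+R)$ when $\sr\ge-R$. Each face of $\Sigma'$ belongs to boundedly many possible patches $U$. Summing over $U$ gives $\int|\nabla_y\sr_R|\,d\nu\le K(1+R)C^2_k$.

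\emph{Step 3: behaviour as $\eps=|y-p_j|\to0$.} Over a fixed disk around $p_j$, the component containing $z$ is of one of two kinds.
\begin{itemize}
\item It is a disk containing two cells, which merge as $\eps\to0$.
\item It is an annulus containing one cell of degree $e+e'$, which splits as $\eps\to0$. The annulus separates an infinite part, along a boundary of degree $e$, from a compact \emph{bubble}, along a boundary of degree $e'$.
\end{itemize}
Each boundary of degree $d$ has a collar over $\{|f-p_j|>\eps\}$, of modulus $\frac1{2\pi d}\log\frac1\eps+O(1)$.

If $a$ belongs to this component, it is the centre of an embedded coordinate disk of radius $\eps^{1/k}$. Otherwise it is the centre of one of fixed radius. By Gr\"otzsch's inequality, the collars that separate this disk from infinity give $\sr\le\ell\log\eps+O(1)$, with $\ell$ as follows.
\[\begin{array}{l|c|c}
\text{configuration}&\ell&\nu\text{-measure}\\\hline
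a\text{ merges with a cell of degree }d&\frac1{k+d}-\frac1k&k\,t^2_d\,C^2_{k+d}\\[2pt]
a\text{ splits, }k=e+e'&\frac1e-\frac1k&k\,C^2_e\,W^2_{e'}\\[2pt]
\text{another cell splits, }a\text{ is in the bubble}&\frac1e+\frac1{e'}&t^j_{e+e'}\,C^j_e\;e'\,\partial W^2_k/\partial t^j_{e'}
\end{array}\]
In all other cases $\ell=0$. The measures are found by absorbing the transposition into $\sigma_j$. The factors $k$ and $e'$ count its possible positions on the cell.

\emph{Step 4: the flux.} The monodromy around $p_j$ has finite orbits. The mean of $\sr$ over a closed lift of the circle of radius $\eps$ is a convex function of $\log\eps$. By Step 3 its slope is at least $\ell$. Similarly, the slope for $\sr_R$ is at least $\min(\ell,0)$, which is $\nu$-integrable.

Integrate $\Delta\sr_R\ge0$ against $\nu$ and against a cutoff in $y$ that vanishes near each $p_j$ and increases radially to $1$. Step 2 allows us to integrate by parts. So the averaged slopes of $\sr_R$, summed over $j$, have nonpositive integral. Letting $R\to\infty$, Fatou's lemma gives $\sum_j\int\ell\,d\nu\le0$.

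Put $c_k=C^2_k/k$. The first two rows of the table contribute $k\,\sT_2c(k)-\sT_2C^2(k)$. The third contributes at least $\partial_vW^2_k$, by keeping only the term $1/e'$. By \eqref{eigsymbol}, we have $\sT_2C^2=mC^2+\partial_vW^2$. We conclude that $\sT_2c\le mc$.

The sequence $c$ is nonnegative and nonzero. The matrix $\sT_2$ is irreducible, and its spectral radius is $b$ by the cycle lemma. Hence $m\ge b$.
\end{proof}

\subsection{The eigenvalue determines the law}

By \eqref{eigsymbol}, the triple $m^{-N}\cH^N\hat C$ increases to
\begin{equation}\label{defE}
E=\hat C+\sum_{j\ge0}m^{-j-1}\cH^j\partial_vH.
\end{equation}
Fix a colour. Write $x=x_i(m)$, let $E_k$ be the $k$-th coefficient of $E_i$, and put $\bar E_k=E_kx^k$.

By \eqref{potbound}, we have $\partial_vH_i(x)<\infty$. So after multiplication by $x^k$, the sum in \eqref{defE} is the Green potential of a finite measure, for the walk at level $m$ killed at $0$. It is finite, and so is the killed mass. Therefore
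\begin{equation}\label{poisson}
E\ge0,\qquad E_0=0,\qquad(H_i-m)E_i=\eta,
\end{equation}
for a constant $\eta\in(0,\infty)$ that does not depend on $i$. By Corollary~\ref{module}, $E-\hat C$ is the potential whose source is $(E_k)_{k\ge1}$.

When $\Gamma(h)<\infty$, define a triple $E^{(h)}$ by
\[E^{(h)}_k=\Gamma(h)\,x_i(h)^{-k}-[x^k]\frac1{h-H_i}.\]
Thus $E^{(h)}_kx_i(h)^k$ is $\Gamma(h)$ times the probability that the walk at level $h$ started at $0$ never visits $k$.

\begin{lem}\label{symbol}
If $\Gamma(m)<\infty$, then $E=\eta E^{(m)}$, and $\hat C$ is determined by $m$. Moreover $C^i_k\,x_i(m)^{-k}\to\gamma:=\eta\Gamma(m)>0$ as $k\to\infty$.
\end{lem}

\begin{proof}
The series $E_i+\eta/(m-H_i)$ is nonnegative and is annihilated by $H_i-m$. By the Choquet--Deny theorem, its coefficients are a nonnegative combination of the sequences $r^{-k}$, where $r>0$ and $H_i(r)=m$. The walk is transient, so $\bar E_k$ is bounded for $k>0$. This leaves only the largest root. Its coefficient is fixed by $E_0=0$.

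Now $\hat C$ is recovered by subtracting the potential, and $\eta$ is fixed by $C^3_3=1$. The last claim holds because the Green potentials tend to $0$ at $-\infty$.
\end{proof}

\begin{prop}\label{unique}
Two extremal laws with the same eigenvalue $m>b$ are equal.
\end{prop}

\begin{proof}
Let $D=C-C'$. By Lemma~\ref{symbol}, the symbols agree. So $\Pi_C=\Pi_{C'}$ and $L_D=mD$. We show by induction on $p$ that $D$ vanishes on ordinary and special words with $2p$ letters $M$. This is clear for $p=0$.

Let $P$ have $2p$ letters $M$, and begin and end with $M$. On $PB_j$, the terms $X$ and $Y$ involve $D$ only on words with fewer letters $M$, so they vanish. Also $D(PB_0)=0$ by \eqref{lin}. The linearization of \eqref{fold} now gives
\[mD(PB_j)=D(M^2PB_j)=\sT_i\big[D(PB_\cdot)\big](j).\]
By Lemmas~\ref{surgery}(ii) and~\ref{symbol}, we have $D(PB_j)=O(x_i^j)$. So Lemma~\ref{walk}(i) gives $D(PB_j)=d(P)\psi_i(j)$ for some number $d(P)$. Consequently
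\[D(PA^k)=d(P)\sum_{j\ge1}t^i_{k+j}\psi_i(j).\]
The sum is positive for $k=1$. So $D(PA^k)$ is a multiple of $D(PA)$.

Applying this to each block in turn shows that, on every word with $2p$ letters $M$, the value of $D$ is a multiple of $D((MA)^{2p})$. This value is $C^3_p-C'^3_p=0$. Hence $d(P)=0$ as well, which completes the induction.
\end{proof}

\subsection{An equation for the eigenvalue}

\begin{prop}\label{equation}
If $m>b$, then $\Phi(m)=1$.
\end{prop}

\begin{proof}
Let $\kappa(j,k,l)$ be the total weight of the finite planar rooted dessins whose three root cells are marked, with degrees $j,k,l$. Let $C(j,k,l)$ be the measure of the infinite ones. The operator $\sT_i$ acts on the $i$-th variable, and so does $\sT'_if(k)=\sum_{d<k}C^i_df(k-d)$. We claim that
\begin{equation}\label{slide}
\sT_i\kappa\quad\text{and}\quad\sT_iC+\sT'_i\kappa\quad\text{do not depend on }i.
\end{equation}

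Indeed, count the planar covers coded by $\sigma_1\varpi\sigma_2\sigma_3=1$, where $\varpi$ transposes the root dart with another dart, and the root cells have degrees $j,k,l$. Absorb $\varpi$ into $\sigma_1$. Either the root cycle merges with a cycle of some length $d$, or a cycle of length $d$ splits off, together with a separate dessin. This gives the expressions in \eqref{slide} for $i=1$. Absorbing $\varpi$ into $\sigma_2$ gives them for $i=2$. Placing $\varpi$ between $\sigma_2$ and $\sigma_3$ compares $i=2$ with $i=3$.

Removing a white leaf gives a second relation:
\begin{equation}\label{leaf}
C(j,1,l)=C(j-1,2,l-1)\qquad(j,l\ge2).
\end{equation}

Write $x_i=x_i(m)$. Starring bounds $\kappa(j,k,l)$ and $C(j,k,l)$ by constant multiples of $\max W^1_{j'}$ and $\max C^1_{j'}$, over $|j'-j|\le K_{k,l}$. So $C(j,k,l)x_1^{-j}$ is bounded in $j$. Also $\sT_1^N\kappa=O(h^N)$ pointwise, for every $h>b$. By \eqref{slide},
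\[(m-\sT_3)^{-1}(m-\sT_1)^{-1}\kappa=(m-\sT_1)^{-2}\kappa<\infty.\]
With Lemma~\ref{walk}(ii), this shows that $\hat\kappa(k,l)=\sum_j\kappa(j,k,l)x_1^{-j}$ satisfies $\sum_l\hat\kappa(k,l)x_3^{-l}<\infty$.

Let $f(k,l)$ be a translation invariant Banach limit of $C(j,k,l)x_1^{-j}$ as $j\to\infty$. Then $f\ge0$ and $f(2,3)=\gamma>0$. Taking this limit in \eqref{slide} and \eqref{leaf}, and using $C^1_j\sim\gamma x_1^j$, gives
\[\sT_2f=\sT_3f=mf+\gamma\hat\kappa,\qquad x_1f(1,l)=f(2,l-1).\]

For fixed $k$, the function $f+\gamma(m-\sT_3)^{-1}\hat\kappa$ is a nonnegative eigenfunction of $\sT_3$. By Lemma~\ref{walk}, the limit $\beta(k)=\lim_lf(k,l)x_3^{-l}$ exists, and $\beta(2)>0$. It satisfies $\sT_2\beta=m\beta$ and $x_1x_3\beta(1)=\beta(2)$. By Lemma~\ref{walk}(i), we get $x_1x_3=1/(Gx_2)$.
\end{proof}

\subsection{End of the proof: the sign of the curvature}

Let $I_i(x)=\sum_dH_{i,d}\,x^d/d$. For a triple $F$ such that $[x^0]H_iF_i$ does not depend on $i$, put
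\[\chi(F)=\sum_{i=1}^3[x^0]I_iF_i-[x^0]H_1F_1.\]
By Lemma~\ref{hyper},
\[\chi(\hat C)=\E[1/\deg\rho]+\tfrac12+\tfrac13-1<0.\]
In $\chi(\partial_uH)$, an unrooted planar dessin with one cell weighted by $u$ is counted with the factor $(\#\text{cells}-1)-1-\#\text{darts}=0$. So $\chi$ vanishes on potentials, and
\begin{equation}\label{negative}
\chi(E)=\chi(\hat C)<0.
\end{equation}
All the sums converge absolutely, because $\eta<\infty$.

\begin{lem}\label{action}
If $\Gamma(h)<\infty$, then $\chi(E^{(h)})=\Gamma(h)\displaystyle\int_b^hs\;d\log\Phi(s)$.
\end{lem}

\begin{proof}
By Corollary~\ref{module}, the formal series
\[\big((h-\cH)^{-1}H^\circ\big)_i=\frac1{\Gamma(h)(h-H_i)}-1+\mathbf 1_{i=1}\,x\partial_x\log(1-H_1/h)\]
is a potential. The formula is checked by multiplying by $h-H_i$. Since $\chi$ vanishes on it,
\begin{equation}\label{euler}
\sum_i[x^0]\frac{I_i}{h-H_i}=h\Gamma(h)-1-\Gamma(h)\sum_{j\ge1}\frac{\Gamma_{j+1}}{jh^j}.
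\end{equation}
It follows that $\chi(E^{(h)})=\Gamma(h)\sa(h)$, where
\[\sa(h)=\sum_iI_i\big(x_i(h)\big)-h+\sum_{j\ge1}\frac{\Gamma_{j+1}}{jh^j}.\]
The function $\sa$ is continuous on $[b,\infty)$, because $\Gamma_jb^{-j}=O(j^{-1/2})$. Its derivative is $h\sum_i(\log x_i)'-h\Gamma=h(\log\Phi)'$. It remains to prove that $\sa(b)=0$.

Let $(S_j)$ be a walk at level $b$, conditioned on $S_0=S_{N+1}=0$. Take the coefficient of $h^{-N-1}$ in \eqref{euler} and divide it by $\Gamma_{N+1}$. This gives
\[\sum_i\E_i\Big[\frac1{S_1}\Big]=1-\sum_{j=1}^N\frac1j\,\P(S_{j+1}=0).\]
The conditioning has probability $e^{-o(N)}$. So the empirical law of the steps converges to $\pi$, with exponentially small probabilities of deviation. By exchangeability, any fixed number of steps converge to independent ones.

To control the sum, let $j\le(N+1)/2$ and swap each of the first $j$ steps independently with one of the last $j$. With probability $1-O(e^{-cj})$, at least $cj$ of these pairs are unequal. The Erd\H{o}s--Littlewood--Offord inequality and the symmetric argument give
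\[\P(S_j=0)\le K\min(j,N+1-j)^{-1/2}.\]
So we can let $N\to\infty$ term by term. We obtain $\sum_iI_i(x_i(b))/b=1-\sum_j\Gamma_{j+1}/(jb^{j+1})$, which says that $\sa(b)=0$.
\end{proof}

\begin{lem}\label{strict}
We have $m>b$.
\end{lem}

\begin{proof}
By Proposition~\ref{lower}, we must exclude $m=b$. Suppose that $m=b$. If $\Gamma(b)<\infty$, Lemmas~\ref{symbol} and~\ref{action} give $\chi(E)=0$, contrary to \eqref{negative}. So the walks at level $b$ are recurrent.

By the renewal theorem, $(\log x_i)'(h)$ is $\Gamma(h)$ times the limit as $k\to+\infty$ of the probability of visiting $k$. For $i=2,3$, the walk visits $[k,k+2]$ almost surely. By recurrence at level $b$, it then visits $k$ with probability tending to $1$ as $h\downarrow b$. Hence $(\log\Phi)'\ge(1-o(1))\Gamma$. By Lemma~\ref{action}, we have $\chi(E^{(h)})\ge0$ for $h$ close to $b$.

The functions $f_h(k)=E^{(h)}_kx_i(h)^k$ are nonnegative and subadditive, and $h(\pi*f_h-f_h)=\delta_0$. This equation at $0$ bounds $f_h$ on a set that generates $\Z$ as a semigroup. So $f_h(k)\le K|k|$, uniformly as $h\downarrow b$. The step laws are uniformly integrable. Along a subsequence, $f_h$ therefore converges to a nonnegative solution $f$ of
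\[b(\pi*f-f)=\delta_0,\qquad f(0)=0,\]
and $\chi$ passes to the limit. By \eqref{poisson}, $\bar E/\eta$ is another solution.

For an irreducible recurrent walk on $\Z$, two such solutions differ by a linear function \cite[Chapter VII]{Sp}. So $\bar E_k=\eta f(k)-\beta_ik$ in colour $i$. The Green function from $j$ to $k$ of the walk killed at $0$ is $O(\min(|j|,|k|))$. By \eqref{defE}, it follows that $\bar E_k=o(k)$ as $k\to+\infty$. Since $f\ge0$, we get $\beta_i\ge0$.

The linear term contributes $b\beta_i$ to $[x^0]I_iE_i=b\sum_d\pi_d\bar E_{-d}/d$. Thus
\[\chi(E)=\eta\lim\chi(E^{(h)})+b\sum_i\beta_i\ge0,\]
which again contradicts \eqref{negative}.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{main}]
Let $m$ be the eigenvalue of an extremal law. By Lemma~\ref{strict} and Proposition~\ref{equation}, we have $m>b$ and $\Phi(m)=1$. Suppose that the equation $\Phi=1$ has a larger root. By Lemma~\ref{walk}(iii), $\Phi$ is then nondecreasing on $(b,m]$. Lemmas~\ref{symbol} and~\ref{action} give $\chi(E)\ge0$, contrary to \eqref{negative}.

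So $m$ is the largest root of $\Phi=1$, which depends only on $\lambda$ and $q$. Proposition~\ref{unique} concludes the proof.
\end{proof}

The proof also gives the tail of the root degree in $\TT_{\lambda,q}$. By Lemma~\ref{symbol},
\[\P(\deg\rho=k)\sim\gamma\lambda q_k\,x_1(m)^k.\]

\section{Applications to the convergence of finite models}\label{secconv}

We use one enumerative input, a consequence of \cite[Theorem 3]{BL}. For $n\ge\max(1,2g-1)$, the number of rooted triangulations of genus $g$ with $2n$ faces lies between
\begin{equation}\label{count}
K^{-n}n^{2g}\quad\text{and}\quad K^nn^{2g}.
\end{equation}

\subsection{The size is linear in the genus}

\begin{lem}\label{size}
For $g\ge1$, we have $Z(n,g)\le(Kg)^{2g}e^{-cn}$ and $Z_g\ge(g/K)^{2g}$.
\end{lem}

\begin{proof}
By \eqref{count}, only the upper bound for $g\le\delta n$ needs a proof, where $\delta$ is as small as we wish. Fix a small $\eps>0$.

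The dual graph is cubic. It can be made planar by removing $O(\sqrt{gn})$ edges \cite{DV}, and then split into components of bounded size by removing $\eps n/2$ more \cite{LT}. At most $g$ components have positive genus as surfaces, and we cut these into triangles. For small $\delta$, we have thus cut the triangulation into planar pieces along $s\le\eps n$ edges.

Root each piece, and use the root to order and root its holes canonically. Replace it by a standard planar piece with the same ordered list of perimeters, and with size linear in their sum. The result has genus $g$ and $O(s)$ faces. Including the marks that record the cuts and roots, it has at most $K^s(Ks)^{2g}\le K^{\eps n}g^{2g}$ possible values.

The original triangulation is determined by this one, the list of pieces and its root. Starring the holes turns the pieces into at most $2s$ triangulations of the sphere, with at least $2n$ faces in total and at most $2s$ marked vertices. This changes the weight by at most $K^s$. By subcriticality, the lists have total weight at most $e^{-cn+K\eps\log(1/\eps)n}$. Taking $\eps$ small proves the lemma.
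\end{proof}

\subsection{Short cycles are contractible}

A loop is \emph{thin} if its vertex carries no other loop. Distinct thin loops are disjoint.

\begin{lem}\label{loops}
For every $\eps>0$, the probability that $T_g$ has more than $\eps g$ non-contractible thin loops is exponentially small in $g$.
\end{lem}

\begin{proof}
By Lemma~\ref{size}, we may assume $n\le Kg$. Let $s$ be the number of free homotopy classes of these loops, and fix a small $\delta>0$.

Suppose that $s\ge\delta g$. Cut along one loop of each class, and cap each boundary with a triangle. We get triangulations with $2n_j$ faces and genus $g_j$. They are arranged along a graph with some cycle rank $\beta$, and $g=\beta+\sum g_j$. Explore a spanning tree of this graph, then pair the remaining $2\beta$ caps. By \eqref{count}, for given $\beta$, $(n_j)$ and $(g_j)$, the total weight is at most
\[K^nn^\beta\prod_jn_j^{2g_j}.\]
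There are at most $K^n$ choices of these parameters.

A piece of genus $0$ has at least three caps. So $s\le2J+3\beta$, where $J$ is the number of pieces of positive genus. By the inequality of arithmetic and geometric means, the last display is at most $K^gg^{2g}n^{-\beta}J^{-2J}$. This is superexponentially smaller than $Z_g$.

Suppose now that $s<\delta g$. In each class with several loops, the two extreme ones bound an annulus containing the others. These annuli contain at least $(\eps-2\delta)g$ vertices. Delete each of them and glue its two boundaries together. We get a triangulation of genus $g$ with at most $\delta g$ marked edges. By subcriticality of the deleted annuli, the total weight is at most $Z_g\,e^{-c\eps g+K\delta\log(1/\delta)g}$. It remains to take $\delta$ small.
\end{proof}

\subsection{Local convergence}

We allow a small perturbation, which will be used in Section~\ref{secld}. Let $\eps_g\to0$, and let $\Psi_g$ be a function of unrooted triangulations of genus $g$ with $|\Psi_g|\le\eps_gn$. Assume that $\Psi_g$ changes by at most $\eps_gr$ when a region is replaced by another, where $r$ is their total number of faces and boundary edges.

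\begin{prop}\label{robust}
The laws proportional to $\wt(T)e^{\Psi_g(T)}$ are tight for the local topology, and all their subsequential limits are Markovian.
\end{prop}

\begin{proof}
Under these laws, $n/g$ has a uniform exponential tail by Lemma~\ref{size}, and the conclusion of Lemma~\ref{loops} still holds. So the root is a non-contractible thin loop with probability $o(1)$.

Explore the triangulation by peeling from the root face. Suppose that two boundary edges of a fixed pattern are glued, forming an annulus. If this annulus is non-contractible, we can retriangulate it so that it contains a non-contractible thin loop, and move the root there. The cost is bounded, so this event has probability $o(1)$.

Otherwise the annulus bounds a planar pocket. Replacing the pocket by a fixed one shows that its size is tight. So along a subsequence, the exploration converges to an infinite increasing sequence of patterns.

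The surgery of Lemma~\ref{surgery}(i) works in any genus. So a vertex next to which we peel is swallowed within three steps with probability at least $c$. Always peeling next to an oldest boundary vertex, we see that the limit is a one-ended planar triangulation with finite degrees, and that the convergence is local.

Finally, exchanging two patterns with the same boundary word changes $\Psi_g$ by $o(1)$. This gives \eqref{markov}.
\end{proof}

This proves existence in Theorem~\ref{main}. By uniqueness, all these laws converge to $\TT_{\lambda,q}$. The case $\Psi_g=0$, with Lemma~\ref{size}, is the first part of Theorem~\ref{conv}.

\section{Large deviations and triangulations of fixed size}\label{secld}

\begin{proof}[End of the proof of Theorem~\ref{conv}]
Put $F=\occ_\ft(T_g)-6n\,\P(\ft\subset\TT_{\lambda,q})$. Let $\beta_g\to0$, and write $\E_{\beta_g}$ for the law biased by $e^{\beta_gF}$. Proposition~\ref{robust} applies to $\Psi_g=\beta_gF+\log n$. It shows that $\E_{\beta_g}[F]/\E_{\beta_g}[n]\to0$, so $\E_{\beta_g}[F]=o(g)$. By convexity,
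\[\log\E[e^{\beta_gF}]\le\beta_g\E_{\beta_g}[F]=o(|\beta_g|g).\]
This holds for every sequence tending to $0$. So for each $\eps>0$ there is a fixed $\beta>0$ with $\log\E[e^{\pm\beta F}]\le\eps\beta g$ for all large $g$. Since $n\ge g$, Markov's inequality gives $\P(|F|>6\eps n)\le2e^{-5\eps\beta g}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fixed}]
Positivity of $\theta$ is Lemma~\ref{hyper}. Continuity follows from compactness and uniqueness.

By Theorem~\ref{conv}, the frequency of every pattern converges in probability, hence so does the frequency of every vertex degree. Since $T_g$ has $n+2-2g$ vertices, we get $g/n\to\theta(\lambda)$ in probability. By \eqref{count}, $Z(n,g)$ is within a factor $K^n$ of $n^{2g}\lambda^{n+2-2g}$, with $K$ independent of $\lambda$. Comparing with $n=2g$ shows that $\theta(\lambda)\to\frac12$ as $\lambda\to0$.

With high probability $n=n_g+o(g)$, and $T_g$ has at least $cg$ vertices of degree $3$ surrounded by three distinct faces. Inserting or removing $o(g)$ such vertices gives exactly $2n_g$ faces. The change of weight and the multiplicity of this operation are $e^{o(g)}$. So $\P(n=n_g)\ge e^{-o(g)}$, and the concentration in Theorem~\ref{conv} survives conditioning on this event.
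\end{proof}

\section{Extensions and conjectures}

The main question left open concerns the critical point.

\begin{conj}
Theorem~\ref{main} also holds for $\lambda=\lambda_c$, and $\theta(\lambda)\to0$ as $\lambda\uparrow\lambda_c$.
\end{conj}

The second part would extend Corollary~\ref{fixed} to all ratios in $(0,\frac12)$. For $q\equiv1$ it is known \cite{BL}. Two steps of our proof fail at $\lambda_c$. The conformal radius in Proposition~\ref{lower} should become infinite, and the bound \eqref{potbound} is no longer available.

A second question is to allow weights that vanish, or to prescribe the degree sequence. The algebra of Proposition~\ref{symmetry} does not use the assumption on $q$. The surgery does, and with bounded degrees one would also have to exclude frozen laws such as regular hyperbolic tilings. We expect that the largest root of $\Phi=1$ still describes the limit of the finite models.

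\end{document}
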